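\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_p}
\newcommand{\uHF}{\mathrm{H}\underline{\mathbb{F}}_p}
\newcommand{\uHZ}{\mathrm{H}\underline{\mathbb{Z}}_{(p)}}
\newcommand{\uHA}{\mathrm{H}\underline{A}}
\newcommand{\BGL}{\mathrm{BGL}_1}
\newcommand{\EP}{\mathrm{E}\mathcal{P}}
\newcommand{\Conf}{\mathrm{Conf}}

\begin{document}

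\title{Smith theory and the equivariant Hopkins--Mahowald theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hahn and Wilson that, for a cyclic $p$-group, $\uHF$ is a Thom spectrum over $\Omega^{\lambda}S^{\lambda+1}$. Smith theory shows that the Thom class is injective on the homology of geometric fixed points, and a dimension count shows that it is bijective. No multiplication on the Thom spectrum is used, so the proof applies to every equivariant lift of the Hopkins--Mahowald fibration. It also recovers the construction of $\uHZ$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the following theorem, due to Mahowald \cite{mahowald} at the prime $2$ and to Hopkins \cite[Theorem 4.18]{MNN} at odd primes:

\begin{theorem}[Hopkins--Mahowald]\label{thm:HM}
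The double loop map $\Omega^2S^3 \to \BGL(S^0_{(p)})$ that sends the generator of $\pi_1$ to the unit $1-p$ has Thom spectrum $\HF$.
\end{theorem}

Behrens and Wilson \cite{BW} found a $C_2$-equivariant version, and Hahn and Wilson \cite[Theorem 8.1]{HW} found one for every cyclic $p$-group. To state it, let $p$ be any prime and $n \ge 0$. Write $G = C_{p^n}$ for the group of $p^n$th roots of unity, and $\lambda$ for its representation on $\mathbb{C}$ by multiplication.

\begin{theorem}[Hahn--Wilson]\label{thm:HW}
Let $\mu: \Omega^{\lambda}S^{\lambda+1} \to \BGL(S^0_{(p)})$ be the $\lambda$-fold loop map whose restriction to $S^1$ classifies $1-p \in (\pi_0^G S^0_{(p)})^{\times}$. Then the Thom class
\[
\left(\Omega^{\lambda}S^{\lambda+1}\right)^{\mu} \longrightarrow \uHF
\]
is an equivalence of $G$-spectra.
\end{theorem}

The two earlier proofs known to us both start from Theorem \ref{thm:HM}, induct on $n$, and show that the Thom class is \emph{surjective} on the homotopy of geometric fixed points. Hahn and Wilson first make it a multiplicative map, using an extra delooping when $p=2$ and an exotic $H$-space structure when $p$ is odd. They then hit the generators by calculations with norms. Levy's simpler proof \cite{levy} uses equivariant factorization homology to make it a map of $\mathrm{THH}(\F_p)$-modules. He shows that both modules are free of rank two, using B\"okstedt periodicity and the cyclotomic Frobenius for the target, and then treats the generators in degrees $0$ and $1$. His theorem also covers dihedral $2$-groups, which we do not consider.

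We prove \emph{injectivity} instead, in homology. This turns out to follow from a finiteness property of the space $\Omega^{\lambda}S^{\lambda+1}$, so no generator has to be located. The argument never uses that $\mu$ is a loop map, and it proves more:

\begin{thm}\label{thm:A}
Let $f: \Omega^{\lambda}S^{\lambda+1} \to \BGL(S^0_{(p)})$ be any map of $G$-spaces whose Thom spectrum $X$ has underlying spectrum $\HF$. Then there is a map $X \to \uHF$ that is nonzero on underlying $\pi_0$, and every such map is an equivalence of $G$-spectra.
\end{thm}

Theorem \ref{thm:HW} is the case $f = \mu$, where the hypothesis holds by Theorem \ref{thm:HM}. Since every Thom class is covered, so is the one that is a map of $\mathbb{E}_{\lambda}$-algebras. Beyond Theorem \ref{thm:HM} and the basics of equivariant stable homotopy theory, the proof quotes only the configuration space model for $\Omega^{\lambda}S^{\lambda+1}$ (Theorem \ref{thm:RS}).

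\begin{remark}
The injectivity comes from Smith theory, in the form of Borel's localization theorem \cite{borel}. The closest precedent we know is in the work of Sankar and Wilson on the dual Steenrod algebra \cite[\S 5]{SW}. They detect equivalences of $C_p$-equivariant $\mathrm{H}\underline{\Z}$-modules by combining an underlying equivalence, injectivity of the map from geometric to Tate fixed points, and an equality of ranks. We follow that pattern, though we do not use their results. Our contribution is to obtain the injectivity from the Snaith splitting, for all $n$, and to apply it to the Thom class.
\end{remark}

\subsubsection*{Conventions}
All $G$-spectra are genuine, and we use the notation of \cite[\S 2]{HHR}. In particular, $E^{\Phi G}$ denotes geometric fixed points. This functor preserves colimits and smash products, and it sends $\Sigma^{\infty}_+Y$ to $\Sigma^{\infty}_+Y^G$. A $G$-spectrum is \emph{finite} if it lies in the thick subcategory generated by the orbits; finite $G$-spectra are dualizable. We replace $G$-spaces by $G$-CW complexes when convenient. The Poincar\'e series of a non-equivariant space or connective spectrum $E$ is
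\[
P(E) = \sum_{i \ge 0} \dim \mathrm{H}_i(E;\F_p)\, t^i .
\]

\section{Outline of the proof of Theorem \ref{thm:A}}

Write $Y = \Omega^{\lambda}S^{\lambda+1}$ from now on. There are four steps.
\begin{itemize}
\item[\underline{Step 1}.] Produce a Thom isomorphism $\uHF \wedge X \simeq \uHF \wedge Y_+$ and a Thom class $\alpha: X \to \uHF$ (\S\ref{sec:thom}).
\item[\underline{Step 2}.] Split $\Sigma^{\infty}_+Y$ as a wedge of finite $G$-spectra, and identify $Y^G$ (\S\ref{sec:loops}).
\item[\underline{Step 3}.] Deduce from the splitting that, if $\alpha$ is an equivalence for the proper subgroups of $G$, then $\alpha^{\Phi G}$ is injective on mod $p$ homology (\S\ref{sec:smith}).
\item[\underline{Step 4}.] Observe that the source and target of $\alpha^{\Phi G}$ both have Poincar\'e series $P(\HF)/(1-t)$, and conclude by induction on $n$ (\S\ref{sec:proof}).
\end{itemize}
In \S\ref{sec:end} we run the same steps for $\uHZ$.

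\section{The Thom isomorphism}\label{sec:thom}

We recall the construction of equivariant Thom spectra, which goes back to \cite[Chapter X]{LMS}. For a commutative ring $G$-spectrum $E$, the $K$-fixed points of $\BGL(E)$ form the space of $E$-modules in $K$-spectra that are equivalent to $E$. Thus a $G$-map $f: B \to \BGL(S^0_{(p)})$ assigns a $K$-spectrum $f(b) \simeq S^0_{(p)}$ to each $b: G/K \to B$, and
\[
B^f = \operatorname*{colim}_{b:\, G/K \to B} G_+ \wedge_K f(b).
\]
The construction commutes with restriction to subgroups. Geometric fixed points kill the terms with $K \neq G$, so $(B^f)^{\Phi G}$ is the Thom spectrum of a $p$-local spherical fibration over $B^G$. Finally, a nullhomotopy of the composite $B \to \BGL(S^0_{(p)}) \to \BGL(E)$ gives an equivalence of $E$-modules $E \wedge B^f \simeq E \wedge B_+$.

\begin{lemma}\label{lem:thom}
Let $A$ be $\F_p$ or $\Z_{(p)}$. Suppose that $B$ has a fixed point, that its underlying space is connected, and that the underlying spectrum of $B^f$ is $\mathrm{H}A$. Then there is an equivalence of $\uHA$-modules
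\[
\uHA \wedge B^f \simeq \uHA \wedge B_+,
\]
and there is a map $B^f \to \uHA$ that is an underlying equivalence.
\end{lemma}

\begin{proof}
The fixed points of $\mathrm{GL}_1(\uHA)$ under every subgroup are the discrete group $A^{\times}$, and the restriction maps are identities. So $\BGL(\uHA)$ is $K(A^{\times},1)$ with the trivial action, and the composite $B \to \BGL(\uHA)$ is classified by a homomorphism $\pi_1(B/G) \to A^{\times}$. An edge loop in $B/G$ based at a fixed point lifts to a loop in $B$, so $\pi_1B \to \pi_1(B/G)$ is onto. It therefore suffices to show that the underlying orientation character $w: \pi_1B \to \Z_{(p)}^{\times}$ becomes trivial in $A^{\times}$. This holds because the underlying $\pi_0$ of $B^f$ is
\[
\Z_{(p)}/\left(1 - w(\gamma) : \gamma \in \pi_1B\right),
\]
which we have assumed to be $A$.

The resulting Thom class $B^f \to \uHA \wedge B_+ \to \uHA$ restricts to a unit on each fiber. On underlying $\pi_0$ it is thus a surjection $A \to A$, and so an isomorphism.
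\end{proof}

\section{The space \texorpdfstring{$\Omega^{\lambda}S^{\lambda+1}$}{of loops}}\label{sec:loops}

We need two facts about $Y$. The first is an equivariant form of Snaith's splitting \cite{snaith}.

\begin{proposition}\label{prop:split}
The $G$-spectrum $\Sigma^{\infty}_+Y$ is a wedge of finite $G$-spectra.
\end{proposition}

We include the standard argument, which uses the power set maps of Cohen, May and Taylor \cite{CMT} and the polynomial embedding of \cite{cohen}. See \cite{MT} for other equivariant versions.

For a representation $V$ and a well-pointed $G$-space $Z$, let $C(V;Z)$ be the $G$-space of finite subsets of $V$ with labels in $Z$, where a point labelled by the basepoint is discarded. Thickening points to little disks and collapsing gives the \emph{scanning map} $C(V;Z) \to \Omega^V\Sigma^VZ$. On the copy of $Z$ formed by configurations supported at the origin, it is homotopic to the unit of the adjunction. Applying \cite[Theorem 1]{RS} to each subgroup gives:

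\begin{theorem}[Rourke--Sanderson]\label{thm:RS}
If $Z^K$ is connected for every $K \subseteq G$, then the scanning map is an equivalence of $G$-spaces.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By Theorem \ref{thm:RS} we may replace $Y$ by $C = C(\lambda; S^1)$. Let $F_j \subseteq C$ consist of the configurations with at most $j$ points. The cofiber of $F_{j-1} \to F_j$ is
\[
D_j = \Conf_j(\lambda)_+ \wedge_{\Sigma_j} (S^1)^{\wedge j},
\]
where $\Conf_j(\lambda)$ is the space of ordered $j$-tuples of distinct points. Being the complement of an invariant arrangement of linear subspaces, $\Conf_j(\lambda)$ has the homotopy type of a finite $(G \times \Sigma_j)$-complex. (For $j \ge 2$, triangulate the unit sphere of $\lambda^j$ equivariantly with the diagonals as a subcomplex, and retract onto the simplices of the barycentric subdivision that miss them.) So $D_j$ is the Thom space of a $G$-vector bundle over a finite $G$-complex, and $\Sigma^{\infty}D_j$ is finite.

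The elementary symmetric polynomials define an equivariant injection
\[
e: \Conf_j(\lambda)/\Sigma_j \longrightarrow W_j = \mathbb{C}^j,
\]
where $z \in G$ acts on the $i$th coordinate of $W_j$ by $z^i$. Define a $G$-map $C \to C(W_j; D_j)$ as follows. A labelled configuration $\xi$ is sent to the configuration that has, for each $j$-element subconfiguration $\eta \subseteq \xi$, a point at $e(\eta)$ with label $[\eta] \in D_j$. This respects the discarding of points, because $[\eta]$ is the basepoint whenever one of the labels of $\eta$ is. Scanning and taking the adjoint, we get a map
\[
h_j: \Sigma^{\infty}C \longrightarrow \Sigma^{\infty}D_j.
\]
A configuration in $F_j$ is sent to at most one point of $W_j$, which we may slide linearly to the origin. Hence $h_j$ restricts on $F_j$ to the quotient map $F_j \to D_j$.

It follows by induction on $m$ that $(h_1, \dots, h_m): \Sigma^{\infty}F_m \to \bigvee_{j=1}^m \Sigma^{\infty}D_j$ is an equivalence. Indeed, the case $m-1$ provides a retraction of $\Sigma^{\infty}F_{m-1} \to \Sigma^{\infty}F_m$, and $h_m$ is the map to the cofiber. So each inclusion $F_{m-1} \to F_m$ is stably split, and in the colimit $\Sigma^{\infty}_+Y \simeq S^0 \vee \bigvee_{j \ge 1}\Sigma^{\infty}D_j$.
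\end{proof}

The second fact appears in both \cite[\S 3]{HW} and \cite[\S 3]{levy}. Our proof uses the same fiber sequence as the latter.

\begin{proposition}\label{prop:fixed}
If $n \ge 1$, then $Y^G \simeq S^1 \times \Omega S^3 \times \Omega^2S^3$.
\end{proposition}

\begin{proof}
Mapping the cofiber sequence $S(\lambda)_+ \to S^0 \to S^{\lambda}$ into $S^{\lambda+1}$ gives a fiber sequence
\[
Y^G \longrightarrow S^1 \longrightarrow \mathrm{map}(S(\lambda), S^{\lambda+1})^G.
\]
The action of $G$ on $S^{\lambda+1}$ extends to the circle group $S(\lambda)$. Sending $\phi$ to $z \mapsto z^{-1}\phi(z)$ therefore identifies the last term with the space of all maps from the circle $S(\lambda)/G$ to $S^3$, which is $S^3 \times \Omega S^3$. This space is simply connected. So the map from $S^1$ is null, and its fiber is $S^1 \times \Omega(S^3 \times \Omega S^3)$.
\end{proof}

\section{Smith theory}\label{sec:smith}

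In this section $n \ge 1$, and $N = C_{p^{n-1}}$ is the maximal proper subgroup of $G$. Our goal is the following criterion for injectivity.

\begin{proposition}\label{prop:smith}
Let $\alpha: X \to X'$ be a map of $G$-spectra whose restriction to $N$ is an equivalence. Suppose that the $\uHF$-module $\uHF \wedge X$ is a retract of $\bigvee_j \uHF \wedge K_j$, with each $K_j$ finite. Then $\alpha^{\Phi G}$ is injective on mod $p$ homology.
\end{proposition}

Let $\EP = \mathrm{E}(G/N)$ be the universal space for the family of proper subgroups. Smashing with $\EP_+$ inverts every map whose restriction to $N$ is an equivalence, and each $G$-spectrum $E$ sits in a cofiber sequence
\begin{equation}\label{eq:iso}
(\EP_+ \wedge E)^G \longrightarrow E^G \longrightarrow E^{\Phi G}.
\end{equation}
We will use the function spectrum $R = F(\EP_+, \uHF)$, which is an $\uHF$-algebra. The next lemma is well known; in fact $R^{\Phi G}$ is the Tate spectrum $\HF^{tC_p}$.

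\begin{lemma}\label{lem:coeff}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item There is an equivalence $\uHF^{\Phi G} \simeq \bigvee_{i \ge 0} \Sigma^i\HF$.
\item The spectrum $R^{\Phi G}$ is a nonzero wedge of shifts of $\HF$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:smith} assuming Lemma \ref{lem:coeff}]
Extending scalars to $R$, we see that $R \wedge X$ is a retract of $\bigvee_j R \wedge K_j$. Let
\[
q_j: R \wedge X \longrightarrow R \wedge K_j
\]
be the components of the inclusion. Since $\pi_*(-)^{\Phi G}$ takes wedges to direct sums, an element of $\pi_*(R \wedge X)^{\Phi G}$ that is killed by every $q_j$ is zero.

Because $K_j$ is dualizable, $R \wedge K_j \simeq F(\EP_+, \uHF \wedge K_j)$. A map $E \to R \wedge K_j$ is thus the same as a map $\EP_+ \wedge E \to \uHF \wedge K_j$. But $\EP_+ \wedge R \wedge \alpha$ is an equivalence, so every $q_j$ factors through
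\[
R \wedge \alpha: R \wedge X \longrightarrow R \wedge X'.
\]
Hence $(R \wedge \alpha)^{\Phi G} = R^{\Phi G} \wedge \alpha^{\Phi G}$ is injective on homotopy groups. By Lemma \ref{lem:coeff}(ii), this map has a shift of $\HF \wedge \alpha^{\Phi G}$ as a summand.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coeff}]
Both spectra are modules over $\uHF^G = \HF$, so both are wedges of shifts of $\HF$. All cells of $\EP$ have isotropy $N$. Its cellular chains and cochains with coefficients in $\underline{\F}_p$ are therefore the usual complexes for the group $G/N \cong C_p$, and for $i \ge 0$ we have
\[
\pi_i(\EP_+ \wedge \uHF)^G = \mathrm{H}_i(C_p;\F_p) = \F_p,
\qquad
\pi_{-i}R^G = \mathrm{H}^i(C_p;\F_p) = \F_p.
\]
For $E = \uHF$, the first map of \eqref{eq:iso} is given on $\pi_0$ by the transfer from $N$ to $G$, which is multiplication by $p$ and so vanishes. This proves (i). For $E = R$, the first term of \eqref{eq:iso} is again $(\EP_+ \wedge \uHF)^G$, since $\uHF \to R$ restricts to an equivalence over $N$. That term is connective while $R^G$ is not, so $R^{\Phi G} \neq 0$.
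\end{proof}

\begin{warning}
Some finiteness is needed in Proposition \ref{prop:smith}. The map $\widetilde{\mathrm{E}}\mathcal{P} \to *$ is an equivalence over $N$, but on geometric fixed points it is $S^0 \to *$.
\end{warning}

\section{Proof of the main theorem}\label{sec:proof}

We now assemble the steps.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:thom} provides a map $X \to \uHF$ that is nonzero on underlying $\pi_0$, together with an equivalence of $\uHF$-modules
\begin{equation}\label{eq:thom}
\uHF \wedge X \simeq \uHF \wedge Y_+.
\end{equation}
Let $\alpha: X \to \uHF$ be any map that is nonzero on underlying $\pi_0$. We show by induction on $n$ that it is an equivalence. For $n = 0$ this is immediate from the hypothesis $X \simeq \HF$.

Suppose $n \ge 1$. The restriction of $\lambda$ to $N = C_{p^{n-1}}$ is the corresponding representation of $N$, so $\alpha$ is an equivalence over $N$ by induction. It remains to show that $\alpha^{\Phi G}$ is an equivalence. By \eqref{eq:thom} and Proposition \ref{prop:split}, the hypotheses of Proposition \ref{prop:smith} hold. Hence $\alpha^{\Phi G}$ is injective on mod $p$ homology.

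Next we count dimensions. The spectrum $X^{\Phi G}$ is a $p$-local Thom spectrum over $Y^G$, which has finite type by Proposition \ref{prop:fixed}. So it is connective, and its integral homology is finitely generated over $\Z_{(p)}$ in each degree. The same is true of $\uHF^{\Phi G}$, by Lemma \ref{lem:coeff}(i). Taking geometric fixed points in \eqref{eq:thom} gives
\[
\uHF^{\Phi G} \wedge X^{\Phi G} \simeq \uHF^{\Phi G} \wedge Y^G_+.
\]
By Lemma \ref{lem:coeff}(i), the homotopy groups of the two sides have generating series $P(X^{\Phi G})/(1-t)$ and $P(Y^G)/(1-t)$, so $P(X^{\Phi G}) = P(Y^G)$. Taking underlying spectra in \eqref{eq:thom} gives $P(\HF) = P(\Omega^2S^3)$. Proposition \ref{prop:fixed} and Lemma \ref{lem:coeff}(i) now yield
\[
P(X^{\Phi G}) = (1+t) \cdot \frac{1}{1-t^2} \cdot P(\Omega^2S^3) = \frac{P(\HF)}{1-t} = P(\uHF^{\Phi G}).
\]

Thus $\alpha^{\Phi G}$ is an isomorphism on mod $p$ homology. Its cofiber is connective, has finitely generated homology over $\Z_{(p)}$ in each degree, and has no mod $p$ homology. By Nakayama's lemma and the Hurewicz theorem, the cofiber is zero.
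\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsubsection*{Integral coefficients}
Let $S^{\lambda+1}\langle \lambda+1 \rangle$ be the fiber of the unit map $S^{\lambda+1} \to \Omega^{\infty}\Sigma^{\lambda+1}\mathrm{H}\underline{\Z}$, and put $Y' = \Omega^{\lambda}(S^{\lambda+1}\langle \lambda+1 \rangle)$. For the trivial group it is classical that $(Y')^{\mu} \simeq \mathrm{H}\Z_{(p)}$; see \cite[\S 9]{blumberg}. The same count extends this to all $n$.

\begin{theorem}[Hahn--Wilson {\cite[\S 9]{HW}}]
There is an equivalence of $G$-spectra $(Y')^{\mu} \simeq \uHZ$.
\end{theorem}

\begin{proof}
The space $Y'$ is the fiber of a map $Y \to \Omega^{\infty}\Sigma\mathrm{H}\underline{\Z} = S^1$, and the inclusion $S^1 \to Y$ is a section of this map. View $S^{\lambda+1}$ as the group of unit quaternions, on which $z \in G$ acts by the automorphism $u + vj \mapsto u + zvj$. Then $Y$ is a group in $G$-spaces. The product map $S^1 \times Y' \to Y$ is an equivalence, as one sees on the homotopy groups of each fixed point space. So $\Sigma^{\infty}_+Y'$ is a retract of a wedge of finite $G$-spectra. For $n \ge 1$, the space $(Y')^G$ has finite type and Poincar\'e series
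\[
\frac{P(Y^G)}{1+t} = \frac{P(\HF)}{1-t^2}.
\]

Lemma \ref{lem:thom} gives an underlying equivalence $\alpha: (Y')^{\mu} \to \uHZ$. It also gives a Thom isomorphism over $\uHZ$, and hence one over $\uHF$. For $n \ge 1$, repeat the computation of Lemma \ref{lem:coeff}(i) with $\mathrm{H}_*(C_p;\Z_{(p)})$. It shows that the $\mathrm{H}\Z$-module $\uHZ^{\Phi G}$ is $\bigvee_{i \ge 0}\Sigma^{2i}\HF$, which also has Poincar\'e series $P(\HF)/(1-t^2)$. The induction of \S\ref{sec:proof} now applies to $\alpha$ without further change.
\end{proof}

\subsubsection*{Other fibrations}
Theorem \ref{thm:A} allows us to replace $1-p$ by any unit of $\pi_0^GS^0_{(p)}$ with underlying degree $1-p$.

\begin{example}
Let $n \ge 1$ and $x = [G/N]$. Since $x^2 = px$, the element $1-x$ is a unit, with inverse $1 + x/(1-p)$. The $\lambda$-fold loop map determined by $1-x$ therefore has Thom spectrum $\uHF$. For $G = C_p$, this is the $p$-local form of the free $\mathbb{E}_{\lambda}$-algebra with $[C_p] = 0$, about which Hahn and Wilson ask in \cite[\S 9]{HW}.
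\end{example}

\begin{question}
Levy \cite{levy} proves Theorem \ref{thm:HW} for the dihedral $2$-subgroups of $\mathrm{O}(2)$. Does Theorem \ref{thm:A}, with $f$ arbitrary, hold for these groups as well?
\end{question}

\end{document}
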